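\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mechanism}[theorem]{Mechanism}

\title{\bf A Short Analysis of Random Thresholds for Truthful Scheduling on Two Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Du and Zuluaga that a universally truthful mechanism with independent thresholds approximates the makespan on two unrelated machines within $1.58606$. The mechanism and its parameters are unchanged. Completing a square removes one of the two variables in the analysis, and a concavity argument leaves one quadratic and four points to check. We also reprove their two-task bound $1.5067711$, and raise their lower bound for independent, identically distributed thresholds from $1.5852$ to $1.5856$.
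\end{abstract}

\noindent{\bf keywords.}\quad Truthful scheduling, Unrelated machines, Random threshold, Convexity

\section{Introduction}
This paper concerns the analysis of randomized truthful mechanisms for $R2||C_{\max}$, the two-machine case of the scheduling problem with which Nisan and Ronen \cite{nr01} began algorithmic mechanism design.

An instance consists of $n$ tasks, where task $j$ needs time $\tau_{ij}\ge0$ on machine $i\in\{1,2\}$. Each task must go to one machine, and the \emph{makespan} is the larger of the two loads. The times of a machine are its private information. A mechanism collects reports, allocates the tasks and pays the machines. It is \emph{truthful} if an honest report always maximizes a machine's payment minus its load, and a randomized mechanism is \emph{universally truthful} if it is truthful for every outcome of its coins. Its \emph{approximation ratio} is the supremum over instances of the expected makespan divided by the optimal one.

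The best deterministic ratio is $2$ for two machines \cite{nr01}, and $m$ for $m$ machines \cite{ckk23}. For universally truthful mechanisms on two machines, Nisan and Ronen obtained $1.75$, Lu and Yu \cite{ly08a} obtained $1.6737$, and Chen, Du and Zuluaga \cite{cdz} obtained $1.58606$. On the negative side, Mu'alem and Schapira \cite{ms07} proved a lower bound of $1.5$, and Lu \cite{l09} proved $25/16$ for scale-free mechanisms. Kuryatnikova and Vera \cite{kv20} computed better mechanisms for $n\le4$. Recently Li \cite{li26} determined, with computer-assisted certificates, the optimal ratio $1.50599\ldots$ under the weaker requirement of truthfulness in expectation. That mechanism correlates the tasks through an optimal schedule for the reports, and its guarantee does not cover universal truthfulness.

As far as we know, $1.58606$ is still the best universally truthful ratio for arbitrary $n$, and the proof in \cite{cdz} is the only one available. It imports from \cite{ly08b} a reduction to a function of two variables. It then maximizes this function over more than a dozen regions and their boundaries, locating critical points by solving three quartic equations and a cubic numerically.

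Our contribution is a proof of the same theorem in which none of these equations arises. Outside two easy regions, one variable is eliminated by the inequality of arithmetic and geometric means. The functions that remain have no interior maximum on three of their four pieces, and on the fourth they are bounded by a quadratic. We also prove the reduction, in one paragraph, so that no outside result is used. The reduction itself is not new. It is due to Lu and Yu \cite{ly08a,ly08b}, and was shown to be exact in \cite{kv20}. We phrase it in terms of owners and departure probabilities, as Li \cite{li26} does for a reduction of the same kind.

Section \ref{sec:mech} describes the mechanism and the reduction. Section \ref{sec:ind} proves the main result, Theorem \ref{th:main}, and then the lower bound. Section \ref{sec:dep} treats correlated thresholds, and Section \ref{sec:end} concludes.

\section{A randomized mechanism based on thresholds}\label{sec:mech}
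The following scheme comes from \cite{ly08a,ly08b}.

\medskip\hrule
\begin{mechanism}\label{mech}
Draw positive thresholds $X_1,\dots,X_n$, each with distribution function $F$, without looking at the reports. For each task $j$:
\begin{enumerate}
\item if $\tau_{1j}<X_j\tau_{2j}$, give the task to machine $1$ and pay it $X_j\tau_{2j}$;
\item otherwise give the task to machine $2$ and pay it $\tau_{1j}/X_j$.
\end{enumerate}
\end{mechanism}
\hrule\medskip

Once the thresholds are fixed, a machine faces a price for each task that does not depend on its own report. An honest report wins the tasks that cost less than their price and loses those that cost more. Hence the mechanism is universally truthful.

For $s,t>0$, let $I(s,t)$ be the instance with two tasks whose times $(\tau_{1j},\tau_{2j})$ are $(1,s)$ and $(t,1)$. Its optimal makespan is at most $1$. Let $D\in\{0,1\}$ indicate that the first task goes to machine 2, and $D'\in\{0,1\}$ that the second goes to machine 1. Checking the four possibilities shows that the makespan is
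\begin{equation}\label{pair}
\max\{1-D+tD',\;1-D'+sD\}=1+sD+tD'-(1+\min\{s,t\})DD'.
\end{equation}

Call $F$ \emph{reciprocal} if it is continuous, $F(x)+F(1/x)=1$ for all $x>0$, and $F(a)=1$ for some $a$. Put $f=1-F$, so that $f(s)=F(1/s)$ and $f(1)=\frac12$.

\begin{theorem}\label{th:red}
Let $F$ be reciprocal, and let $C(p,q)$ be either $pq$ or $\min\{p,q\}$. Suppose that
\begin{equation}\label{joint}
\Pr(X_j\le 1/s,\ X_k>t)\ge C(f(s),f(t))\qquad\text{for all $j\ne k$ and $s,t>0$.}
\end{equation}
Then Mechanism \ref{mech} has ratio at most $1+\sup_{0<s\le t}\psi(s,t)$, where
\[
\psi(s,t)=sf(s)+tf(t)-(1+s)\,C(f(s),f(t)).
\]
\end{theorem}

\begin{proof}
A task with a zero time is processed at no cost and may be discarded. Fix an optimal schedule and scale its makespan to $1$. Let $J_i$ be the set of tasks it puts on machine $i$, their \emph{owner}. Write $\omega_j$ for the time of task $j$ on its owner and $s_j\omega_j$ for its time on the other machine. Let $D_j$ indicate that the mechanism takes $j$ away from its owner. This happens when $X_j\le1/s_j$ if $j\in J_1$, and when $X_j>s_j$ if $j\in J_2$. In both cases $\mathbb E D_j=f(s_j)$.

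Add to each $J_i$ a dummy task with $s_j=a$ and $D_j=0$, whose weight $\omega_j\ge0$ makes $\sum_{j\in J_i}\omega_j=1$. This can only increase the two loads, which become
\[
\sum_{j\in J_1,\,k\in J_2}\omega_j\omega_k(1-D_j+s_kD_k)
\qquad\text{and}\qquad
\sum_{j\in J_1,\,k\in J_2}\omega_j\omega_k(1-D_k+s_jD_j).
\]
The weights $\omega_j\omega_k$ sum to $1$, and the larger of two averages is at most the average of the termwise maxima. By \eqref{pair} and \eqref{joint}, each such maximum has expectation at most $1+\psi(\min\{s_j,s_k\},\max\{s_j,s_k\})$. This includes pairs with a dummy, since $f(a)=0$ and $C(p,0)=0$.
\end{proof}

\section{Strongly independent tasks}\label{sec:ind}
Throughout this section the thresholds are independent. For reciprocal $F$, condition \eqref{joint} then holds with equality for $C(p,q)=pq$, and
\begin{equation}\label{psi}
\psi(s,t)=sf(s)+\bigl(t-w(s)\bigr)f(t),\qquad\text{where } w(s)=(1+s)f(s).
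\end{equation}

\subsection{Chen, Du and Zuluaga's piecewise function}\label{sec:F}
Let $a>1$, $\frac12<b<1$ and $\mu=\frac{a+1}2$. The function $F$ of \cite{cdz} is the reciprocal function that has $F(\mu)=b$ and $F(a)=1$ and is linear on $[1,\mu]$ and on $[\mu,a]$. Thus
\begin{equation}\label{f}
f(t)=\begin{cases}
\kappa_1(a_1-t),&1\le t\le\mu,\\
\kappa_2(a_2-t),&\mu\le t\le a,\\
0,&t\ge a,
\end{cases}
\qquad
\begin{aligned}
\kappa_1&=\frac{2b-1}{a-1},& a_1&=1+\frac1{2\kappa_1},\\
\kappa_2&=\frac{2(1-b)}{a-1},& a_2&=a,
\end{aligned}
\end{equation}
while $f(s)=1-f(1/s)$ for $0<s<1$ and $f(0)=1$. The next lemma eliminates $t$. We write $z^+=\max\{z,0\}$.

\begin{lemma}\label{square}
For every $t\ge1$ and every real $w$,
\[
(t-w)f(t)\le\max_{i=1,2}\frac{\kappa_i}4\bigl((a_i-w)^+\bigr)^2 .
\]
\end{lemma}

\begin{proof}
If the left side is positive, it equals $\kappa_i(t-w)(a_i-t)$ for some $i$. The last two factors are positive and sum to $a_i-w$.
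\end{proof}

\subsection{The upper bound}

\begin{theorem}[Chen, Du and Zuluaga \cite{cdz}]\label{th:main}
With independent thresholds and the function $F$ of Section \ref{sec:F} for $a=1.715$ and $b=0.76$, Mechanism \ref{mech} has ratio at most $1.58606$ for every number of tasks.
\end{theorem}

\begin{proof}
The constants are $\mu=1.3575$, $\kappa_1=\frac8{11}$, $a_1=\frac{27}{16}$, $\kappa_2=\frac{96}{143}$ and $a_2=1.715$. By Theorem \ref{th:red}, we must show that $\psi(s,t)\le0.58606$ for $0<s\le t$. Two regions need only crude estimates.

\medskip\noindent{\sc Case 1.} $t\le1$. Both $p=f(s)$ and $q=f(t)$ are at least $\frac12$, so
\[
\psi=sp(1-q)+q(t-p)\le p(1-q)+q(1-p)=\tfrac12-\tfrac12(2p-1)(2q-1)\le\tfrac12 .
\]

\noindent{\sc Case 2.} $s\ge\mu$. The function $zf(z)$ is non-increasing for $z\ge\mu$, so $A=sf(s)$ and $B=tf(t)$ are at most $0.24\mu<\frac13$. If $t\ge2$, then $\psi=A$. Otherwise $\frac{1+s}{st}\ge\frac34$, and $\psi\le A+B-\frac34AB$. This expression increases in each of $A,B\in[0,\frac13]$, so it is at most $\frac7{12}<0.584$.

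\medskip
In the other two cases $t\ge1$, so \eqref{psi} and Lemma \ref{square} give
\[
\psi(s,t)\le\max_{i=1,2}h_i(s),\qquad\text{where } h_i(s)=sf(s)+\frac{\kappa_i}4\bigl(a_i-w(s)\bigr)^2 .
\]

\noindent{\sc Case 3.} $1\le s\le\mu$. Put $\sigma=s-1$ and $v=1-w(s)$. From $f(s)=\frac12-\frac8{11}\sigma$ we get $v=\sigma(21+16\sigma)/22\ge0$ and $sf(s)=w(s)-f(s)=\frac12+\frac8{11}\sigma-v$. The second term of $h_i$ is $\frac{11}{128}+\frac14v+\frac2{11}v^2$ for $i=1$. For $i=2$ it is $0.0858+0.24v+\frac{24}{143}v^2$, which is smaller term by term. As $\sigma\le0.3575$, we also have $v^2\le\frac32\sigma^2$. Therefore
\[
h_i(s)\le\frac{75}{128}+\frac8{11}\sigma-\frac34v+\frac2{11}v^2
\le\frac{75}{128}+\frac{\sigma}{88}-\frac{3\sigma^2}{11}
\le\frac{75}{128}+\frac1{8448}<0.586056 .
\]

\noindent{\sc Case 4.} $s\le1\le t$. We claim that on each of $[0,\frac1a]$, $[\frac1a,\frac1\mu]$ and $[\frac1\mu,1]$, the function $h_i$ is largest at an endpoint. Table \ref{tb:ends} then finishes the proof.

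On the first interval $f=1$, so $h_i$ is convex. On the other two, $f(s)=\kappa(1/s-\lambda)$, where $(\kappa,\lambda)$ is $(\kappa_2,\frac{541}{2400})$ and $(\kappa_1,\frac5{16})$ respectively. Hence $w(s)=\kappa(1/s+1-\lambda-\lambda s)$ is decreasing and convex there, and
\[
h_i'(s)=|w'(s)|\left[\frac{\kappa_i}2\bigl(a_i-w(s)\bigr)-\frac{\lambda s^2}{1+\lambda s^2}\right].
\]
The first term in the bracket is concave. The subtracted fraction is convex, because its second derivative is $2\lambda(1-3\lambda s^2)/(1+\lambda s^2)^3$ and $\lambda<\frac13$. So the bracket is concave.

The bracket is also positive at the right endpoint, for both $i$. At $s=1$ we have $w=1$, and it is at least $0.24-\frac5{21}>0$. At $s=\frac1\mu$ we have $w<1.32$ and $\lambda s^2<\frac18$, and it exceeds $0.13-\frac18>0$. By concavity, the set on which the bracket is positive is an interval containing the right endpoint. Thus $h_i$ never decreases after it has begun to increase, which proves the claim.
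\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
\hline
$s$&$f(s)$&$sf(s)$&$h_1(s)$&$h_2(s)$\\ \hline
$0$&$1$&$0$&$0.085938$&$0.085800$\\
$1/a$&$1$&$200/343$&$0.585073$&$0.586011$\\
$1/\mu$&$0.76$&$304/543$&$0.584429$&$0.586059$\\
$1$&$0.5$&$1/2$&$0.585938$&$0.585800$\\ \hline
\end{tabular}
\caption{The four endpoints. Here $w(s)$ is the sum of the second and third columns, and the rational numbers $h_i(s)$ are rounded up.}\label{tb:ends}
\end{table}

Nothing is lost in this argument. At $s=1/\mu$ and $t=(a+w(s))/2\in[\mu,a]$ we have $\psi(s,t)=h_2(1/\mu)$. So the instance $I(s,t)$ shows that for $n\ge2$ the ratio is exactly $1+h_2(1/\mu)=1.5860582\ldots$.

\subsection{The limitation of independent thresholds}
The lower bound $1.5852$ of \cite{cdz} combines seven two-task instances and solves several quadratic inequalities. We use instances of the same kind. The symmetry between the machines and the monotonicity of $F$ let us repeat a single linear step instead.

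\begin{theorem}\label{th:low}
Let $n\ge2$. With independent thresholds and any distribution function $F$, reciprocal or not, Mechanism \ref{mech} has ratio greater than $1.5856$.
\end{theorem}

\begin{proof}
Suppose the ratio is at most $1+c$, where $c=0.5856$. A task with $\tau_{1j}/\tau_{2j}=x$ goes to machine 2 with probability $P(x)=F(x)$. Exchanging the names of the machines replaces $P(x)$ by $1-P(1/x)$, which is again non-decreasing. So we may assume $P(1)\ge\frac12$.

Let $1\le x\le y$, $p=P(x)$ and $q=1-P(y)$. Applying \eqref{pair} to $I(1/x,y)$, with zero times for any further tasks, gives
\[
\frac{1-(1+x)q}{x}\,p+yq\le c .
\]
Suppose we know that $P(x)\ge\pi$ for some $\pi\ge\frac x{1+x}$. Then $q\le1-\pi\le\frac1{1+x}$, so the coefficient of $p$ is nonnegative and we may replace $p$ by $\pi$. This yields
\begin{equation}\label{step}
\bigl(1-P(y)\bigr)\,(y-\pi-\pi/x)\le c-\pi/x .
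\end{equation}
Each row below applies \eqref{step} once and supplies $x$ and $\pi$ for the next.
\[
\begin{array}{c|c|c|c|c|c}
x&\pi&y&y-\pi-\pi/x\ \ge&c-\pi/x\ \le&P(y)\ \ge\\ \hline
1&0.5&1.35&0.35&0.0856&0.7554\\
1.35&0.7554&1.51&0.195044&0.026045&0.8664\\
1.51&0.8664&1.57&0.129825&0.011826&0.9089\\
1.57&0.9089&1.6&0.112182&0.006683&0.94
\end{array}
\]
Finally take $x=1.6$, $\pi=0.94$ and $y=2$. The left side of \eqref{step} is nonnegative and the right side is $-0.0019$, a contradiction.
\end{proof}

\section{Weakly independent tasks}\label{sec:dep}
Chen, Du and Zuluaga also correlate the thresholds by a Clayton copula, under which
\[
\Pr(X_j\le x,\ X_k\le y)=\Bigl[\bigl(F(x)^{\frac1{n-1}}+F(y)^{\frac1{n-1}}-1\bigr)^+\Bigr]^{n-1}\qquad(j\ne k).
\]
This is at most $F(x)F(y)$, because $(u+v-1)^+\le uv$ for $u,v\in[0,1]$. Hence \eqref{joint} holds with $C(p,q)=pq$, and the bound of Theorem \ref{th:main} applies to these thresholds for every $n\ge2$.

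For $n=2$ the copula amounts to $X_2=1/X_1$, and a better ratio is possible. Correlation was first used for two tasks by Lu \cite{l09}, and the bound below has since been improved by computation \cite{kv20}. We include it because it too follows quickly from Lemma \ref{square}.

\begin{theorem}[Chen, Du and Zuluaga \cite{cdz}]\label{th:two}
With $n=2$, $X_2=1/X_1$ and the function $F$ of Section \ref{sec:F} for $a=2.2468$ and $b=0.7607$, Mechanism \ref{mech} has ratio at most $1.5067711$.
\end{theorem}

\begin{proof}
Now $\mu=1.6234$, $\kappa_1=\frac{869}{2078}$, $a_1=\frac{1908}{869}$ and $\kappa_2=\frac{2393}{6234}$. The two events in \eqref{joint} are nested, so we may take $C=\min$. For $s\le t$,
\[
\psi(s,t)=sf(s)+(t-1-s)f(t)\le\max_{i=1,2}g_i(s),\qquad g_i(s)=sf(s)+\frac{\kappa_i}4\bigl((a_i-1-s)^+\bigr)^2 .
\]
The inequality is Lemma \ref{square} if $t\ge1$, and is trivial if $t<1$.

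On each of $[0,\frac1a]$, $[\frac1a,\frac1\mu]$ and $[\frac1\mu,1]$ the function $sf(s)$ is linear, so $g_i$ is convex. At $s=0,\frac1a,\frac1\mu,1$ we have $g_1<0.5041$, while $g_2$ is less than $0.15$, $0.506761$, $0.5067711$ and $0.505846$ respectively.

If $1\le s\le a_i-1$, then $s<\mu$. Expanding in $\sigma=s-1$ gives, for the respective $i$,
\begin{align*}
g_1(s)&\le0.5041+0.041\sigma-0.31\sigma^2<0.5055,\\
g_2(s)&\le0.505846+0.03445\sigma-0.3222\sigma^2<0.50677 .
\end{align*}
If $s\ge a_i-1$, then $s>1$ and $g_i(s)=sf(s)<0.5041$, by Lemma \ref{square} with $w=0$. Theorem \ref{th:red} completes the proof.
\end{proof}

\section{Concluding remark}\label{sec:end}
The proofs show why the worst case in both Theorem \ref{th:main} and Theorem \ref{th:two} lies at a corner of $F$, namely $s=1/\mu$: once $t$ is eliminated, the bounding functions have no maximum between consecutive corners in $[0,1]$. By Theorems \ref{th:main} and \ref{th:low}, the best ratio for independent, identically distributed thresholds lies in $[1.5856,\,1.58606]$. A different choice of $F$ alone can therefore gain less than $0.0005$.

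\end{document}
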